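\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\noindent
{\bf Discrete Painlev\'e equations and the lowest order of the $N$-recurrences for averages over $U(N)$}

\begin{quote}\small
The $U(N)$ averages of a semi-classical weight with $M$ singular points other than $0,\infty$ are known to obey recurrences in $N$ of discrete Painlev\'e or Garnier type. We prove that these recurrences cannot be reduced. For every non-degenerate Pearson equation, irregular singularities and integer exponents included, the solutions that come from weights satisfy no polynomial relation of degree less than $2N+2-M$ beyond those defining the phase space. For regular weights it follows that the lowest order of an algebraic recurrence for the averages is exactly $2M$. We also prove lower bounds for a single weight, when $M=2$ and, for every $M$, when the weight is analytic on the circle. They apply to gap probabilities and moments of characteristic polynomials of the circular unitary ensemble, and to the diagonal Ising correlations at every temperature below the critical one.
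\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Haar average over $U(N)$ of a product over the eigenvalues is a Toeplitz determinant. If $w(z)=\sum_k w_kz^k$, then
\begin{equation}
T_N:=\Big\langle\prod_{l=1}^N w(z_l)\Big\rangle_{U(N)}=\det[w_{j-k}]_{j,k=0}^{N-1}.
\end{equation}
Forrester and Witte \cite{FW} studied these averages for the weight
\begin{equation}\label{wgt}
w(z)=z^{-\mu-\omega}(1+z)^{2\omega_1}(1+tz)^{2\mu}\big(1-\xi\chi_{(\pi-\phi,\pi)}(\arg z)\big),
\end{equation}
where $t=e^{i\phi}$ and $\omega,\bar\omega=\omega_1\pm i\omega_2$. Their main result \cite[Proposition 4.4]{FW} is that the recurrence for its reflection coefficients, which determine
\[
u_N:=T_{N+1}T_{N-1}/T_N^2,
\]
is the discrete Painlev\'e equation
\begin{equation}\label{dP}
\begin{split}
g_{n+1}g_n&=t\,\frac{(f_n+n)(f_n+n+\rho_2)}{f_n(f_n-\rho_1)},\\
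f_n+f_{n-1}&=\rho_1+\frac{n-1-\rho_0}{g_n-1}+\frac{(n+\rho_\infty)t}{g_n-t}.
\end{split}
\end{equation}
Here $(\rho_0,\rho_1,\rho_2,\rho_\infty)=(-\mu-\omega,2\omega_1,2\mu,\mu+\bar\omega)$, and $\xi$ enters only through the initial values. The case of any number of regular singularities was developed in \cite{FW2}, and Witte \cite{Wi} identified the resulting recurrences as discrete Garnier equations. Weights with exponential factors are treated in \cite{AvM,BG,BRS}.

These results bound the order of the recurrence from above. (A recurrence of order $k$ for $x_N$ means a non-zero polynomial relation among $N,x_N,\dots,x_{N+k}$.) In \cite{FW} several recurrences, including that of \cite{AvM}, are reduced to \eqref{dP} by exact summation, and the outcome is described as being of lowest order. To our knowledge it has not been proved that no further summation is possible.

The closest results concern irreducibility. Nishioka \cite{Ni} proved it for certain other discrete Painlev\'e equations, and Casale and Davy \cite{CD} computed Galois groupoids for very general parameters. These do not settle the question for $U(N)$ averages, which are special solutions starting on a subvariety of half the dimension of the phase space.

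We work with an arbitrary Pearson equation
\begin{equation}\label{Pearson}
W\theta w=Vw,\qquad \theta=z\frac{d}{dz},\quad W=\sum_{i=0}^MW_iz^i\ne0,\quad V=\sum_{i=0}^MV_iz^i,
\end{equation}
with $M\ge2$, and write $\cS$ for its space of solutions among two-sided formal series. The hypothesis of the main theorem is that, for all integers $k\geq1$ and all roots $\zeta\ne0$ of $W$,
\begin{equation}\tag{H}
kW_0-V_0\ne0,\qquad kW_M+V_M\ne0,\qquad k\zeta W'(\zeta)+V(\zeta)\ne0 .
\end{equation}
The first two conditions say that the recurrence is defined for all $N\ge0$. At a simple root the third says that $w$ has no pole.

We call \eqref{Pearson} \emph{regular} if $W$ has $M$ distinct non-zero roots $z_j$. Then
\[
\frac VW=\rho_0+\sum_{j=1}^M\frac{\rho_jz}{z-z_j},\qquad \rho_\infty:=\rho_0+\sum_{j=1}^M\rho_j ,
\]
and (H) says that none of $-\rho_0,\rho_\infty,\rho_1,\dots,\rho_M$ is a negative integer. The number $m$ of \cite{FW} is $M+1$. For \eqref{wgt} with $t\ne1$, (H) holds whenever the weight is integrable and $\omega_2$ is real.

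The $N$-recurrence is a first order system with a phase space of dimension $2M-2$, after a scaling symmetry is removed. Our results are as follows.
\begin{enumerate}
\item Under (H), every algebraic relation that holds throughout $\cS$ is a consequence of this system. This holds at each single $N\geq M$ for relations of degree less than $2N+2-M$ (Theorem \ref{main}).
\item In the regular case, under (H), the lowest order of a recurrence valid throughout $\cS$ is exactly $2M$ for $T_N$ and $2M-2$ for $u_N$ (Theorem \ref{order}).
\item For a single weight that is analytic and non-zero on the circle, with winding number zero, singular points on both sides, non-integer exponents and distinct ratios $z_i/z_j$, the lowest order for $u_N$ is still $2M-2$ (Theorem \ref{analytic}).
\item For $M=2$ the same holds for all but countably many $\xi$. For non-resonant exponents the only non-singular exceptions are those for which $u_N$ is algebraic in $N$ (Theorem \ref{two}).
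\end{enumerate}

One would like the lower bound for every single weight, but that statement is false. The weight $|1-z^M|^{2\mu}$ has $(1-u_N)(1-u_{N+1})=0$, because its reflection coefficients vanish unless $M$ divides $N$. We do not classify the exceptional weights beyond (3) and (4). For irregular equations we prove (1), but do not convert it into a statement about $T_N$ alone.

Section 2 gives the recurrence in a form that covers all Pearson equations at once. Section 3 proves the main theorem, and Section 4 treats regular weights. Section 5 concerns \eqref{dP}, and Section 6 the physical models.

\section{Orthogonal Polynomials on the Unit Circle and the $N$-recurrence}

The construction in this section is the Laguerre method of \cite{FW,FW2}, and the step in $N$ is a Schlesinger transformation in the sense of \cite{JM}. Only the uniform presentation is ours. We assume here that $(W_0,V_0)$ and $(W_M,V_M)$ are non-zero, and that $N$ is such that the denominators below do not vanish.

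Put $\nabla=W\theta-V$. The equation $\nabla w=0$ reads
\begin{equation}\label{mom}
\sum_{i=0}^M\big((j-i)W_i-V_i\big)w_{j-i}=0,\qquad j\in\ZZ .
\end{equation}
Under (H) the equations with $j\ge1$ determine $w_j$, and those with $j\le0$ determine $w_{j-M}$. So $w_{1-M},\dots,w_0$ are coordinates on $\cS$. For an integrable regular weight with all $z_j$ on the circle, $\cS$ is obtained by multiplying the weight by an arbitrary constant on each of the $M$ arcs.

Suppose $T_N\neq0$. Let $\Phi_N$ be the monic polynomial of degree $N$ such that $w\Phi_N$ has no terms $z^0,\dots,z^{N-1}$. Let $\Psi_N$ be the polynomial of degree at most $N$, with $\Psi_N(0)=1$, such that $w\Psi_N$ has no terms $z^1,\dots,z^N$. The coefficient of $z^N$ in $w\Phi_N$ is $h_N=T_{N+1}/T_N$. The reflection coefficients are $r_N=\Phi_N(0)$ and the coefficient $\bar r_N$ of $z^N$ in $\Psi_N$; the bar does not denote conjugation. The Szeg\H{o} relations are
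\begin{equation}\label{Szego}
\begin{pmatrix}\Phi_{N+1}\\ \Psi_{N+1}\end{pmatrix}
=B\begin{pmatrix}z\Phi_N\\ \Psi_N\end{pmatrix},\quad
B=\begin{pmatrix}1&r_{N+1}\\ \bar r_{N+1}&1\end{pmatrix},\quad u_N=1-r_N\bar r_N .
\end{equation}

We regard a polynomial of degree at most $k$ as a binary form of degree $k$. Thus $W$ defines a divisor $D$ of degree $M$ on $\PP^1$, which may contain $0$ and $\infty$, and congruences modulo $W$ are identities on $D$. A form of degree $M-1$ is determined by its restriction to $D$, and this restriction is arbitrary.

The \emph{phase space} $\cP$ consists of the matrices
\[
\Lambda=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a+zd=-V,\qquad ad-bc\equiv0\pmod W,
\]
whose entries are forms of degree $M-1$, with coefficients $a_i,b_i,c_i,d_i$. The \emph{gauge action} is $(b,c)\mapsto(\lambda b,c/\lambda)$, $\lambda\in\CC^*$.

The entry $a$ runs over the affine space $\mathbb A=\{a_0=-V_0\}$ of dimension $M-1$, and it determines $d$. For $a\in\mathbb A$ and a unit $q$ on $D$, define $\Lambda(q,a)\in\cP$ by
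\[
b\equiv-aq,\qquad c\equiv-d/q\pmod W .
\]
For fixed $q$ this is affine-linear in $a$.

\begin{lemma}\label{irr}
$\cP$ is irreducible of dimension $2M-1$, and the points $\Lambda(q,a)$ are dense in it.
\end{lemma}
\begin{proof}
It is defined by $M$ equations in $3M-1$ variables, so each component has dimension at least $2M-1$. The fibres over $\mathbb A$ have dimension at most $M$. Indeed, in $\CC[x]/(x^\ell)$ an element $b$ of order $i$ depends on $\ell-i$ parameters, and prescribing $bc$ leaves at most $i$ for $c$. So every component dominates $\mathbb A$. For general $a$, both $a$ and $d$ are units on $D$, and the fibre is parametrised by $q=-b/a$.
\end{proof}

\begin{proposition}\label{spectral}
Let $w\in\cS$ and $T_NT_{N+1}\neq0$. Then $\Phi=\Phi_N$ and $\Psi=\Psi_N$ have no common zero on $\PP^1$, and there is $\Lambda_N(w)\in\cP$ with
\begin{equation}\label{ode}
a\Phi+b\Psi=W(\theta\Phi-N\Phi),\qquad c\Phi+d\Psi=W\Psi' .
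\end{equation}
For $N\ge M$ these equations determine $\Lambda_N(w)$. The construction is valid over any $\CC$-algebra in which $T_N$ and $T_{N+1}$ are units.
\end{proposition}
\begin{proof}
Write $w\Phi=E_0-E_\infty$, where $E_0$ contains the powers $\geq N$ and $E_\infty$ the negative powers. Write $w\Psi=E_0^*-E^*_\infty$, where $E_0^*$ contains the powers $>N$ and $E^*_\infty$ those $\le0$. With either subscript put
\[
Y=\begin{pmatrix}\Phi&E\\ \Psi&E^*\end{pmatrix},\qquad
\hat Y=\begin{pmatrix}W\theta\Phi&\nabla E\\ W\theta\Psi&\nabla E^*\end{pmatrix}.
\]
Since $\nabla(w\Phi)=wW\theta\Phi$, and likewise for $\Psi$, neither $\det Y$ nor $\hat Y\operatorname{adj}Y$ depends on the subscript. They are therefore Laurent polynomials, whose lowest orders are read off at $0$ and highest orders at $\infty$. This gives $\det Y=-h_Nz^N$ and
\begin{equation}\label{A}
A:=\hat YY^{-1}=\begin{pmatrix}NW+a&b\\ zc&zd\end{pmatrix},
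\end{equation}
with $a,b,c,d$ polynomials of degree at most $M-1$. The first column of $AY=\hat Y$ is \eqref{ode}. Liouville's formula gives $\operatorname{tr}A=NW-V$, that is, $a+zd=-V$.

With $w_{\geq}=\sum_{k\ge0}w_kz^k$, the series $w_\geq\Phi-E_0$ and $w_\geq\Psi-E^*_0$ are polynomials. The value of $\det Y$ thus puts $z^N$ in the ideal $(\Phi,\Psi)$. As $\Psi(0)=1$ and $\Phi$ is monic, there is no common zero. Multiplying \eqref{ode} by $\operatorname{adj}\Lambda$ now shows that $W$ divides $\det\Lambda$. Finally, a row that annihilates $(\Phi,\Psi)^T$ is a multiple of $(\Psi,-\Phi)$, which gives uniqueness for $N\ge M$.
\end{proof}

\begin{proposition}\label{rec}
In terms of the entries of $\Lambda_N$,
\begin{equation}\label{refl}
\begin{aligned}
r_N&=\frac{-b_0}{NW_0-V_0},& \bar r_N&=\frac{c_{M-1}}{NW_M+V_M},\\
r_{N+1}&=\frac{b_{M-1}}{(N+1)W_M+V_M},& \bar r_{N+1}&=\frac{-c_0}{(N+1)W_0-V_0}.
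\end{aligned}
\end{equation}
The entries of $\Lambda_{N+1}$, marked with a tilde, are given by
\begin{equation}\label{step}
\begin{pmatrix}(N+1)W+\tilde a&\tilde b\\ z\tilde c&z\tilde d\end{pmatrix}
=B\begin{pmatrix}(N+1)W+a&zb\\ c&zd\end{pmatrix}B^{-1}.
\end{equation}
These formulae define a rational self-map of $\cP$, depending rationally on $N$ and commuting with the gauge action. It is invertible where $\det B\ne0$.
\end{proposition}
\begin{proof}
The first line of \eqref{refl} comes from the extreme coefficients of \eqref{ode}. By \eqref{Szego} we have $Y_{N+1}=B\operatorname{diag}(z,1)Y_N$, which gives \eqref{step}.

For any $\Lambda\in\cP$, the right side of \eqref{step} has the shape of the left side exactly when two conditions hold. Its second row must vanish at $z=0$, and the coefficient of $z^M$ in its first row must be $((N+1)W_M,0)$. These conditions are the second line of \eqref{refl}. Taking traces and determinants gives $\tilde a+z\tilde d=-V$ and
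\[
\tilde a\tilde d-\tilde b\tilde c=ad-bc+(N+1)W(d-\tilde d),\qquad \deg(d-\tilde d)\le M-2 .
\]
So the image lies in $\cP$. The first line of \eqref{refl}, at level $N+1$, recovers $B$ from the image.
\end{proof}

In this way $r_{N+i}$, $\bar r_{N+i}$ and $u_{N+i}$, $i\ge0$, become rational functions of $(N,\Lambda)$. The products $r_{N+i}\bar r_{N+j}$ are gauge invariant.

\section{Polynomial Solutions and the Completeness of the Recurrence}

Throughout this section (H) holds and $N\geq M$. We fix $q$ and read \eqref{ode} as an eigenvalue problem for $a$. Rectangular eigenvalue problems of this kind were used in \cite{BSS,Sh} to count Heine--Stieltjes polynomials. Here we use the ideal of the spectrum in place of its cardinality.

Let $U_q$ be the space of pairs $P=(\Phi,\Psi)^T$ of forms of degree $N$ with $\Phi\equiv q\Psi\pmod W$. Its dimension is
\[
p=2N+2-M .
\]
For $P\in U_q$ the vector $\Lambda(q,a)P$ is divisible by $W$. So
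\[
K(q,a)P:=W^{-1}\Lambda(q,a)P-(\theta\Phi-N\Phi,\ \Psi')^T
\]
is a pair of forms of degree $N-1$. Thus $K$ is a $(p+M-2)\times p$ matrix, affine-linear in $a$, and $KP=0$ is \eqref{ode}. Let $\Delta$ be the scheme defined in $(q,a)$-space by the $p\times p$ minors of $K$.

\begin{lemma}\label{nondeg}
If $P\in U_q$ is non-zero and $K(q,a)P=0$, then $\Psi(0)\neq0$, $\deg\Phi=N$, and $\Phi,\Psi$ have no common zero.
\end{lemma}
\begin{proof}
With $A$ as in \eqref{A} we have $W\theta P=AP$. So $P$ does not vanish at a point of $\CC^*$ where $W\ne0$. Near a finite point of $D$, lift $q$ to a holomorphic function and put $\chi=\Phi-q\Psi$. Note that $A(q,1)^T=O(W)$.

Let $\zeta\neq0$ be a root of $W$ of multiplicity $\ell$, and suppose that $P$ vanishes there to exact order $k\ge1$. Applying the row $(1,-q)$ to the equation, and using $\operatorname{tr}A\equiv-V$, gives
\[
W\theta\chi+V\chi=O\big((z-\zeta)^{\ell+k}\big).
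\]
By (H) the operator on the left preserves every positive order of vanishing at $\zeta$. Hence $\chi$ has order at least $\ell+k$, and $\Psi$ has order exactly $k$. The second row of the equation then gives $W\theta\Psi=O((z-\zeta)^{\ell+k})$. This is false, since the left side has order $\ell+k-1$.

Now suppose $\Psi(0)=0$, and let $k$ be the order of $P$ at $0$. There are two cases.

If $W_0\ne0$, the second equation of \eqref{ode} shows that $\Psi$ has order greater than $k$. So $\Phi$ has order $k$, and the first equation gives $(N-k)W_0=V_0$. By (H) this forces $k=N$. But $(z^N,0)^T\notin U_q$.

If $W$ has a zero of order $\ell\ge1$ at $0$, then $k\ge1$ and $a_0=-V_0\ne0$. The first equation gives $\chi=O(z^{\ell+k})$, so $\Psi$ has order $k$. The second gives $W\Psi'=O(z^{\ell+k})$, which is again false.

Finally, reverse all forms by $z\mapsto1/z$ and replace $(\Phi,\Psi,a,b,c,d,V,q)$ by $(\Psi,\Phi,-d,-c,-b,-a,-V,1/q)$. This preserves the problem and (H), and so gives $\deg\Phi=N$.
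\end{proof}

\begin{lemma}\label{smooth}
The scheme $\Delta$ is smooth. At each of its points, $\Lambda(q,a)$ is a gauge transform of $\Lambda_N(w)$ for some $w\in\cS$ with $T_NT_{N+1}\neq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{nondeg}, $K$ has rank exactly $p-1$ along $\Delta$. So a point of $\Delta$ with values in a local Artin $\CC$-algebra $R$ carries a unique solution $P$ with $\Psi(0)=1$. After a gauge transformation by a unit $\lambda\in R$, we may take $\Phi$ monic.

Write $z^N=C_0\Phi+C_\infty\Psi$ with polynomials $C_0,C_\infty$, and form the two-sided series
\[
v=[C_0/\Psi]_0+[C_\infty/\Phi]_\infty ,
\]
where the subscript indicates the point of expansion. Then $v\Phi=[z^N/\Psi]_0$ and $v\Psi=[z^N/\Phi]_\infty$. So the matrix $[v_{j-k}]_{j,k=0}^N$ maps the coefficient vectors of $\Psi$ and $\Phi$ to the first and last basis vectors.

By the Gohberg--Semencul theorem \cite{GS}, a Toeplitz matrix is invertible if these two systems are solvable and the first solution has non-zero first entry. Cramer's rule then gives $T_N[v]=T_{N+1}[v]$, and this is a unit. Hence $\Phi,\Psi$ are the polynomials of level $N$ for $v$.

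From \eqref{ode} and $a+zd=-V$ we get the identity of rational functions
\[
\nabla\frac{z^N}{\Phi\Psi}=-\frac{z^Nb}{\Phi^2}-\frac{z^{N+1}c}{\Psi^2}.
\]
Hence
\[
\nabla(C_0/\Psi)+z^{N+1}c/\Psi^2=-\nabla(C_\infty/\Phi)-z^Nb/\Phi^2 .
\]
This function is a polynomial, because the two denominators are coprime. It follows that
\[
\nabla v=-[z^{N+1}c/\Psi^2]_0-[z^Nb/\Phi^2]_\infty .
\]
So $v$ satisfies \eqref{mom} for $M-N\le j\le N$. These are exactly the equations that involve only $v_{-N},\dots,v_N$. By (H), those coefficients extend to an element $w\in\cS\otimes R$. By uniqueness in Proposition \ref{spectral}, $\Lambda(q,a)=\Lambda_N(w)$.

If $R'\to R$ is a surjection of local Artin algebras, lift $w$ and $\lambda$ to $R'$. Proposition \ref{spectral}, with $q=\Phi/\Psi$ on $D$, then lifts the given point of $\Delta$. Therefore $\Delta$ is smooth.
\end{proof}

Let $\Lambda^0(q,a)$ be the linear part of $\Lambda(q,a)$. It is defined by the same formulae with $V=0$.

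\begin{lemma}\label{infinity}
For general $q$ there is no $a\neq0$, with $a_0=0$, for which $\det\Lambda^0(q,a)$ is the zero polynomial.
\end{lemma}
\begin{proof}
Suppose there is such an $a$. All four entries are then non-zero, and
\[
\Lambda^0=\begin{pmatrix}\gamma_1\\ \gamma_2\end{pmatrix}\begin{pmatrix}y&-x\end{pmatrix},
\]
where $x,y$ are coprime forms of some degree $k$, and $\gamma_1,\gamma_2$ have degree $M-1-k$.

In homogeneous coordinates $z=Z_1/Z_0$, the relation $a+zd=0$ becomes $Z_0y\gamma_1=Z_1x\gamma_2$. Let $e\in\{0,1,2\}$ count how many of the conditions $Z_0\mid x$ and $Z_1\mid y$ hold. In lowest terms $\gamma_1/\gamma_2$ has degree $k+1-e$. So $\gcd(\gamma_1,\gamma_2)$ has degree $M-2k-2+e$.

Since $\Lambda^0(q,1)^T\equiv0\pmod W$, we get $q=x/y$ on a subdivisor $D'\le D$ of degree at least $2k+2-e$. But the functions $x/y$ subject to these $e$ conditions form a family of dimension $2k+1-e$. So $q$ lies in a proper subvariety. There are only finitely many choices of $k$, of the conditions, and of $D'$.
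\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H)} and let $N\ge M$. Then $T_NT_{N+1}$ does not vanish identically on $\cS$.

Let $F$ be a polynomial of degree less than $2N+2-M$ in the coefficients of $\Lambda$, homogeneous for the gauge action. If $F(\Lambda_N(w))=0$ for all $w\in\cS$ with $T_NT_{N+1}\ne0$, then $F$ vanishes on $\cP$.
\end{theorem}
\begin{proof}
Take $q$ general. By Lemma \ref{smooth} and generic smoothness, the fibre $\Delta_q\subset\mathbb A$ is reduced. Homogenise $K(q,\cdot)$ with a variable $a_*$. Let $J$ be the ideal generated by its maximal minors in the resulting polynomial ring $\mathcal R$ in $M$ variables.

On $a_*=0$, a kernel vector $P$ satisfies $\Lambda^0P=0$. So by Lemma \ref{infinity} the ideal $J+(a_*)$ vanishes only at the origin, and $J$ has height at least $M-1$.

By the Eagon--Northcott theorem \cite{EN}, the maximal minors of a $(p+M-2)\times p$ matrix of linear forms generate an ideal of height at most $M-1$, and the quotient is Cohen--Macaulay in the case of equality. So $\mathcal R/J$ is Cohen--Macaulay of dimension one, and $a_*$ is not a zero divisor in it.

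Let $\varphi(a)$ be a polynomial of degree less than $p$ that vanishes at the points of $\Delta_q$, and let $\varphi^h$ be its homogenisation. As $\Delta_q$ is reduced, $a_*^s\varphi^h\in J$ for some $s$. Hence $\varphi^h\in J$. But $J$ is generated in degree $p$, so $\varphi=0$.

Taking $\varphi=1$ shows that $\Delta_q$ is not empty, which by Lemma \ref{smooth} proves the first assertion. Taking $\varphi(a)=F(\Lambda(q,a))$, and using Lemmas \ref{smooth} and \ref{irr}, proves the second.
\end{proof}

\begin{corollary}\label{complete}
Assume {\rm(H)}. Suppose that a gauge invariant rational function of $(N,\Lambda)$ vanishes at $\Lambda_N(w)$, wherever it is defined on $\cS$, for infinitely many $N$. Then it is zero. In particular, every polynomial relation among $N$ and the products $r_{N+i}\bar r_{N+j}$ that is valid throughout $\cS$ for infinitely many $N$ is a consequence of \eqref{refl} and \eqref{step}.
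\end{corollary}
\begin{proof}
Write the function as a quotient of gauge homogeneous polynomials. Their degrees in $\Lambda$ do not depend on $N$, so Theorem \ref{main} applies to both for large $N$.
\end{proof}

\begin{remark}
Some hypothesis is necessary. If $V=\gamma W-\theta W$ with $\gamma\notin\ZZ$, then \eqref{Pearson} says that $Ww=0$. So $T_N=0$ on $\cS$ for all $N>M$.
\end{remark}

\section{Regular Semi-classical Weights and the Order of the Recurrence}

Let \eqref{Pearson} be regular. Put
\[
A_j=\frac{A(z_j)}{z_jW'(z_j)}=\begin{pmatrix}\alpha_j&x_j\\y_j&-\rho_j-\alpha_j\end{pmatrix},\qquad s_j=2\alpha_j+\rho_j .
\]
By partial fractions, $\cP$ is given by
\begin{equation}\label{spin}
x_jy_j=-\alpha_j(\alpha_j+\rho_j),\qquad\sum_j\alpha_j=\rho_0 ,
\end{equation}
and \eqref{refl} becomes
\begin{equation}\label{rspin}
\begin{aligned}
r_N&=\frac{\sum x_j}{N-\rho_0},&\bar r_N&=\frac{\sum y_j}{N+\rho_\infty},\\
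r_{N+1}&=\frac{\sum z_jx_j}{N+1+\rho_\infty},&\bar r_{N+1}&=\frac{\sum y_j/z_j}{N+1-\rho_0}.
\end{aligned}
\end{equation}
The step \eqref{step} consists of the rotation $(x_j,y_j)\mapsto(z_jx_j,y_j/z_j)$, followed by conjugation of every $A_j$ by $B$.

To pass from $\Lambda_N$ to $T_N$, we must show that the $u_N$ determine the gauge invariant functions on $\cP$ up to finite ambiguity. The proof is by first order averaging at $N=\infty$.

\begin{lemma}\label{observe}
As functions on $\cP$, the $2M-2$ quantities $u_N,\dots,u_{N+2M-3}$ are algebraically independent over $\CC(N)$.
\end{lemma}
\begin{proof}
Suppose not. By shifting a relation, we see that the $u_{N+k}$, $k\ge0$, generate a field of transcendence degree at most $2M-3$ over $\CC(N)$. So there is a non-zero $\CC(N)$-linear derivation $\delta$ of the function field of $\cP$ that kills them all and also kills $x_1$. Put $\epsilon=1/N$. After rescaling, $\delta=\delta_0+\epsilon\delta_1+\cdots$ acts on $\mathcal O=\CC[\cP][[\epsilon]]$, with $\delta_0\neq0$.

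The step acts on $\mathcal O$ by an automorphism $\sigma$ with $\sigma\epsilon=\epsilon/(1+\epsilon)$. Modulo $\epsilon$ it is the rotation, which is semisimple and locally finite. So $\sigma$ is locally finite modulo each power of $\epsilon$, and the logarithm $\nu$ of its unipotent part is a derivation of $\mathcal O$.

Let $X=\sum x_j$ and $Y=\sum y_j$. To first order in $\epsilon$, conjugation by $B$ acts by $\epsilon$ times the derivation
\[
x_j\mapsto-s_jX,\qquad y_j\mapsto s_jY,\qquad\alpha_j\mapsto Xy_j-x_jY .
\]
Since the $z_j$ are distinct, the part of this derivation that commutes with the rotation is
\[
\partial x_j=-s_jx_j,\qquad\partial y_j=s_jy_j,\qquad\partial\alpha_j=0 .
\]
Hence $\nu(\epsilon^m\varphi)=\epsilon^{m+1}(\partial-m)\varphi+O(\epsilon^{m+2})$ for $\varphi\in\CC[\cP]$.

Let $\psi=N^2r_N\bar r_N=XY+O(\epsilon)$. Then $\delta\sigma^k\psi=0$ for all $k\ge0$. Modulo $\epsilon^{m+1}$, the element $\nu^m\psi$ is a linear combination of the $\sigma^k\psi$. So $\delta_0$ kills $\partial(\partial-1)\cdots(\partial-m+1)(XY)$ for every $m$. Therefore it kills
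\[
\partial^m(XY)=\sum_{i,j}x_iy_j(s_j-s_i)^m,\qquad m\ge0 .
\]

At a general point of $\cP$, the differences $s_j-s_i$ with $i\neq j$ are distinct and non-zero, and $x_iy_j\ne0$. The confluent Vandermonde determinant now gives $\delta_0(x_iy_j)=\delta_0(s_j-s_i)=0$ for $i\ne j$. By \eqref{spin}, $\delta_0$ kills every $\alpha_j$ and every $x_jy_j$. As $\delta_0x_1=0$, it kills every $y_j$, and then every $x_j$. So $\delta_0=0$, a contradiction.
\end{proof}

\begin{theorem}\label{order}
Let \eqref{Pearson} be regular and satisfy {\rm(H)}. There is a recurrence of order $2M-2$ for $u_N$, and one of order $2M$ for $T_N$, valid for all $w\in\cS$ and all large $N$. No recurrence of lower order, for either sequence, is valid throughout $\cS$ for infinitely many $N$.
\end{theorem}
\begin{proof}
The gauge invariant functions on $\cP$ have transcendence degree $2M-2$. So any $2M-1$ consecutive $u$'s are algebraically dependent over $\CC(N)$, and this gives both recurrences. The lower bound for $u_N$ follows from Lemma \ref{observe} and Corollary \ref{complete}.

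A relation among $T_N,\dots,T_{N+2M-1}$ is equivalent to one among
\[
T_N,\ h_N,\ u_{N+1},\dots,u_{N+2M-2}.
\]
Under $w\mapsto\lambda w$ the $u$'s are fixed, while $T_N^ih_N^j$ is multiplied by $\lambda^{Ni+j}$. For large $N$, the exponents $Ni+j$ of the monomials that occur are distinct. So the relation splits into relations among $2M-2$ consecutive $u$'s, and these are trivial.
\end{proof}

A single weight might satisfy a recurrence that the other members of $\cS$ do not. The next theorem excludes this for an explicit class; it does not need (H). The proof linearises the recurrence along a special solution, an idea used for rational maps in \cite{CR}, and it uses Gabber's torus argument \cite{Ka}.

\begin{theorem}\label{analytic}
Let $w=w_+w_-$, where
\[
w_+=\prod_{|z_j|>1}(1-z/z_j)^{\rho_j},\qquad w_-=\prod_{|z_j|<1}(1-z_j/z)^{\rho_j}.
\]
Suppose that both products are non-empty, with $M$ factors in all. Suppose also that no $\rho_j$ is an integer, and that the ratios $z_i/z_j$, $i\neq j$, are pairwise distinct. Then the sequence $u_N$ of this weight satisfies no recurrence of order less than $2M-2$ for all large $N$.
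\end{theorem}
\begin{proof}
\emph{Convergence to a fixed point.} The large Toeplitz matrices of a continuous non-vanishing symbol with winding number zero have uniformly bounded inverses \cite{BS}. The truncated series of $1/w_+$ and $z^N/w_-$ solve the linear systems defining $\Psi_N/h_N$ and $\Phi_N/h_N$ up to exponentially small errors. So
\[
h_N\to1,\qquad \Psi_N\to1/w_+,\qquad z^{-N}\Phi_N\to1/w_-
\]
exponentially fast on the circle, together with their derivatives.

Hence $E_\infty$ and $E_0^*$ are exponentially small. By \eqref{A}, so are $b$ and $c$, and by \eqref{ode}, $d\to-Ww_+'/w_+$. Thus $\Lambda_N$ converges exponentially fast to the point $o\in\cP$ at which $x=y=0$, with $\alpha_j=0$ for $|z_j|>1$ and $\alpha_j=-\rho_j$ for $|z_j|<1$. This point is fixed by the step. From now on $s_j$ denotes the value $\pm\rho_j$ taken at $o$.

\emph{The linearised recurrence.} At $o$ the step linearises to
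\begin{equation}\label{lin}
x_j\mapsto z_jx_j-s_jr_{N+1},\qquad y_j\mapsto y_j/z_j+s_j\bar r_{N+1},
\end{equation}
with $r_{N+1},\bar r_{N+1}$ as in \eqref{rspin}. Since $\sum s_j=\rho_0+\rho_\infty$, these two systems are dual under the pairing $\sum x_jy_j/s_j$. Let $\mathcal V$ be the difference module of the first system over $\CC(N)$, and let $G\subset GL_M$ be its Galois group \cite{PS}. We claim that $G\supset SL_M$.

Put $\beta=z^{-\rho_0}\prod(z-z_j)^{s_j}$. The forms $s_jz^N\beta\,dz/(z-z_j)$ are a basis of the twisted de Rham cohomology of $z^N\beta$, and modulo exact forms they satisfy the first system in \eqref{lin}. So, up to duality, $\mathcal V$ is the Mellin transform \cite{LS} of the module $\CC[z^{\pm1},W^{-1}]\beta$ over $\CC[z^{\pm1}]\langle\theta\rangle$. This module is simple because $s_j\notin\ZZ$. The Mellin transform is its localisation at the non-zero polynomials in $\theta$, so $\mathcal V$ is irreducible.

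Over $\CC((1/N))$, the module $\mathcal V$ splits into summands of rank one with multipliers $z_j+O(1/N)$. Multiplying each such summand by the leading term of its multiplier is compatible with morphisms and tensor products. So, in a suitable basis, $G$ contains $\operatorname{diag}(z_j)$.

The group $G/G^0$ is cyclic, and its characters correspond to the sequences $\zeta^N$ with $\zeta$ a root of unity \cite{PS}. If $G^0$ acted reducibly, then $\mathcal V\cong\mathcal V\otimes\zeta^N$ for some $\zeta\neq1$. Multiplication by $\zeta$ would then permute the $z_j$, contrary to the hypothesis on the ratios. So the Lie algebra of $G$ acts irreducibly.

This Lie algebra is normalised by $\operatorname{diag}(z_j)$. Since the ratios are distinct, it is spanned by diagonal matrices and some of the elementary matrices $E_{ij}$. By irreducibility these $E_{ij}$ form a strongly connected graph, so their brackets give all $E_{ij}$. This proves the claim.

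\emph{The tangent cone.} Consider the ring of gauge invariant polynomial functions on $\cP$ with coefficients in $\CC(N)$. Let $\mathfrak a$ be the ideal of those that vanish at $(N,\Lambda_N)$ for all large $N$. By Lemma \ref{observe} it is enough to show that $\mathfrak a=0$.

By \eqref{spin}, we have $\alpha_j-\alpha_j(o)=-x_jy_j/s_j$ to first order at $o$. So the tangent cone at $o$ of the variety of $\mathfrak a$ lies in
\[
\mathcal C=\Big\{x\otimes y:\ \sum x_jy_j/s_j=0\Big\},
\]
which has dimension $2M-2$. The homogeneous ideal of the tangent cone is stable under \eqref{lin}. By the Galois correspondence, it has the same Hilbert function as a $G$-stable ideal on the cone of traceless matrices of rank at most one. The group $SL_M$ is transitive on the non-zero elements of that cone. So the tangent cone has dimension either $2M-2$ or at most $0$.

In the first case $\mathfrak a=0$, by Lemma \ref{irr}. In the second case there are an invariant $F$ with $F(N,o)\not\equiv0$ and an integer $k$ such that $F\cdot(x_iy_j)^k\in\mathfrak a$ for all $i,j$. By exponential convergence, $F(N,\Lambda_N)\neq0$ for large $N$. So $b=0$ or $c=0$ at some large $N$.

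By \eqref{refl} and \eqref{step}, this vanishing persists for all larger $N$. Then $z^{-N}\Phi_N$ or $\Psi_N$ is eventually independent of $N$. So $1/w_-$ or $1/w_+$ is a Laurent polynomial, which is impossible since $\rho_j\notin\ZZ$.
\end{proof}

\section{The simplest Semi-classical Class: the ${\rm P}_{\rm VI}$ System}

Let \eqref{Pearson} be regular with $M=2$, and put $t=z_1/z_2$. We first recover \eqref{dP} from \eqref{step}.

Write $n=N+1$ and $\varphi_j=\alpha_j-z_jx_j/r_n$. Conjugation by $B$, together with \eqref{spin}, gives
\[
u_nz_jx_j\tilde x_j=r_n^2\varphi_j(\varphi_j+\rho_j),\qquad
\tilde\alpha_j+\tilde x_j/r_n=-\varphi_j-\rho_j .
\]
By \eqref{rspin}, $\varphi_1+\varphi_2=-n-\rho_1-\rho_2$. Set
\[
g_n=-\frac{x_2}{x_1},\qquad f_n=\varphi_1+\rho_1=\alpha_1+\rho_1+\frac{(n+\rho_\infty)t}{g_n-t}.
\]
The two identities above become the two equations \eqref{dP}. Moreover $f_n,g_n$ are birational coordinates on $\cP$ modulo the gauge action. So Corollary \ref{complete} says that every gauge invariant recurrence for \eqref{wgt} that is valid for all $\xi$ follows from \eqref{dP}.

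To treat a single solution we determine the possible invariant curves. We use Sakai's surface \cite{Sa} and a count of degrees in the manner of \cite{Ta,Ha}. The curves that appear are nodal curves; see \cite{DFS} for their role in orthogonal polynomial problems.

Call an irreducible curve $\Gamma$ in the $(f,g)$-plane over $\overline{\CC(n)}$ \emph{periodic} if \eqref{dP} maps it birationally onto curves $\Gamma_1,\Gamma_2,\dots$, and some $\Gamma_k$ is the shift of $\Gamma$ under $n\mapsto n+k$. We require that none of these curves be one of the lines $f=\infty$, $g=0$, $g=\infty$.

\begin{proposition}\label{curves}
Equation \eqref{dP} has at most six periodic curves. It has none unless one of the numbers
\begin{equation}\label{res}
\rho_1,\quad\rho_2,\quad\rho_0,\quad\rho_0+\rho_1,\quad\rho_0+\rho_2,\quad\rho_\infty
\end{equation}
is an integer.
\end{proposition}
\begin{proof}
Blow up $\PP^1\times\PP^1$ at the following eight points $(f,g)$:
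\begin{itemize}
\item $P_1=(-n,0)$ and $P_2=(-n-\rho_2,0)$;
\item $P_3=(0,\infty)$ and $P_4=(\rho_1,\infty)$;
\item $P_5=(\infty,1)$, and the point $P_6$ above it where $f(g-1)=n-1-\rho_0$;
\item $P_7=(\infty,t)$, and the point $P_8$ above it where $f(g-t)=(n+\rho_\infty)t$.
\end{itemize}
If $\rho_2=0$ or $\rho_1=0$, then $P_2$ or $P_4$ is taken infinitely near along the line $g=0$ or $g=\infty$. The polar divisor $\mathcal D$ of $df\wedge dg/g$ is anticanonical. It consists of the strict transforms of $g=0$, of $g=\infty$, of $f=\infty$ (twice), and of the exceptional curves of $P_5$ and $P_7$.

Let $e_i$ and $e_i'$ be the degrees of $f$ and $g$ on $\Gamma_i$, and let $m_1,\dots,m_8$ be the multiplicities of $\Gamma_i$ at the eight points. The function $g_{n+1}$ has base points $P_1,\dots,P_4$, and $f_{n-1}$ has base points $P_5,\dots,P_8$. So
\[
e'_{i+1}=2e_i+e_i'-\sum_{k\le4}m_k,\qquad e_{i-1}=e_i+2e_i'-\sum_{k\ge5}m_k .
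\]
For the strict transforms this gives
\[
\Gamma_i\cdot\mathcal D=(e'_{i+1}-e_i')+(e_{i-1}-e_i).
\]
These numbers are non-negative, and their sum over a period is zero. So each $\Gamma_i$ is disjoint from $\mathcal D$, that is,
\[
e_i'=m_1+m_2=m_3+m_4,\qquad e_i=m_5+m_7,\qquad m_5=m_6,\qquad m_7=m_8 .
\]
Then $e'_{i+1}-e'_i=e_i-e_{i-1}=2(e_i-e_i')$. It follows that $e_i-e_i'$ is independent of $i$, and by periodicity it is zero.

Write $e>0$ for the common degree on $\Gamma$. Put $d_1=m_1-m_2$, $d_2=m_3-m_4$ and $d_3=m_5-m_7$. All three have the parity of $e$. The adjunction formula gives
\begin{equation}\label{adj}
-2\le\Gamma^2=-\tfrac12(d_1^2+d_2^2)-d_3^2 .
\end{equation}
The residues of $f\,dg/g$ on $\Gamma$ sum to zero:
\[
-nm_1-(n+\rho_2)m_2-\rho_1m_4+(n-1-\rho_0)m_5+(n+\rho_\infty)m_7=0 .
\]
This simplifies to
\begin{equation}\label{period}
e=d_1\rho_2+d_2\rho_1-d_3(1+\rho_0+\rho_\infty).
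\end{equation}

So the $d_i$ are not all zero. By \eqref{adj}, $\Gamma^2=-2$ and $(d_1,d_2,d_3)$ is one of $(\pm2,0,0)$, $(0,\pm2,0)$, $(\pm1,\pm1,\pm1)$. In the first two cases $e$ is even, and \eqref{period} gives $\rho_2\in\ZZ$ or $\rho_1\in\ZZ$. In the third case $e$ is odd, and \eqref{period} gives
\[
\rho_0+\tfrac12(1-d_2d_3)\rho_1+\tfrac12(1-d_1d_3)\rho_2\in\ZZ .
\]
Finally, the $d_i$ determine $e$ and hence the class of $\Gamma$. At most six of the twelve choices give $e>0$, and a class of negative square contains at most one irreducible curve.
\end{proof}

\begin{theorem}\label{two}
Let \eqref{Pearson} be regular with $M=2$, and let $w\in\cS$.
\begin{enumerate}
\item Suppose that none of the numbers \eqref{res} is an integer. Suppose that $f_n,g_n$ are defined, with $g_n\neq0,1,t$, for all large $n$. Then either $u_N$ satisfies an algebraic equation over $\CC(N)$, or it satisfies no recurrence of order less than two.
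\item Suppose that {\rm(H)} holds and that $w_0/w_{-1}$ is transcendental over the field $\mathbb K=\mathbb Q(z_1,z_2,\rho_0,\rho_1,\rho_2)$. Then $u_N$ satisfies no recurrence of order less than two.
\end{enumerate}
Here equations and recurrences are required to hold for all large $N$.
\end{theorem}
\begin{proof}
In case (2), the orbit is non-singular in the sense required in (1). This follows from Theorem \ref{main} and the transcendence of $w_0/w_{-1}$.

The Zariski closures of the tails of the sequence $(n,f_n,g_n)$ stabilise to a variety $X$. The map \eqref{dP} is a local isomorphism along the orbit, so it permutes the components of $X$ of top dimension.

If $\dim X=3$, Lemma \ref{observe} shows that $u_N$ satisfies no recurrence of order less than two. If $\dim X=2$, the components of dimension two give periodic curves. If $\dim X=1$, then $f_n$ and $g_n$ are algebraic over $\CC(n)$, and hence so is $u_n$. Proposition \ref{curves} now proves (1).

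For (2), put $\eta=w_0/w_{-1}$. The orbit is defined over $\mathbb K(\eta)$, and so is $X$. The periodic curves are finite in number, so their union is defined over $\overline{\mathbb K}$. A component of $X$ of dimension one is defined over $\overline{\mathbb K(\eta)}$, and eliminating $\eta$ places it in a surface defined over $\overline{\mathbb K}$.

So if $\dim X<3$, there is a non-zero polynomial $Q$ over $\overline{\mathbb K}$ with $Q(n,f_n,g_n)=0$ for all large $n$. As $\eta$ is transcendental, this relation holds throughout $\cS$. That contradicts Corollary \ref{complete}.
\end{proof}

For the weight \eqref{wgt}, the ratio $w_0/w_{-1}$ is a non-constant M\"obius function of $\xi$. So part (2) applies to all but countably many $\xi$.

\section{Applications to Physical Models}

\subsection{Random Matrix Averages}

The generating function of the gap probabilities of the circular unitary ensemble is $T_N$ for the weight $1-\xi\chi_{(\pi-\phi,\pi)}$, where $0<\phi<2\pi$. The moment $\langle|\det(x+U)|^{2\mu}\rangle_{U(N)}$, for $0<x<1$, is $T_N$ for the weight $(1+xz)^\mu(1+x/z)^\mu$. In both cases $u_N$ satisfies a recurrence of order two.

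\begin{corollary}
The ratio $u_N$ satisfies no recurrence of lower order in the following cases.
\begin{enumerate}
\item The gap generating function, for each $\phi$ and all but countably many $\xi$.
\item The gap generating function, whenever $e^{i\phi}$ and $\xi\in(0,1]$ are algebraic. This includes the gap probability itself, $\xi=1$.
\item The moments, for every $x\in(0,1)$ and every $\mu\notin\ZZ$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the gap weight $V=0$, so (H) holds, and
\[
\frac{w_0}{w_{-1}}=\frac{2\pi i/\xi-i\phi}{1-e^{-i\phi}} .
\]
Theorem \ref{two} gives (1). In case (2) the numerator is a non-zero linear form in logarithms of algebraic numbers, with algebraic coefficients. Such a form is transcendental by Baker's theorem \cite{Ba}, so Theorem \ref{two} applies again. Case (3) is Theorem \ref{analytic} with $z_1=-x$ and $z_2=-1/x$.
\end{proof}

\subsection{2-D Ising Model}

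Below the critical temperature, the diagonal correlation $\langle\sigma_{0,0}\sigma_{N,N}\rangle$ of the square lattice Ising model is $T_N$ for the weight
\[
(1-k^{-1}z^{-1})^{1/2}(1-k^{-1}z)^{-1/2},\qquad k=\sinh^2(2J/k_BT)>1 .
\]
Theorem \ref{analytic} applies with $z_1=1/k$ and $z_2=k$.

\begin{corollary}
At every positive temperature below the critical one, the ratio
\[
\frac{\langle\sigma_{0,0}\sigma_{N+1,N+1}\rangle\,\langle\sigma_{0,0}\sigma_{N-1,N-1}\rangle}{\langle\sigma_{0,0}\sigma_{N,N}\rangle^2}
\]
satisfies no algebraic recurrence in $N$ of order less than two, which is the order of \eqref{dP}.
\end{corollary}

\end{document}
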